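\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Odd Degree Isolated Points on $X_1(N)$ without Classifying Galois Images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed point on a curve over a number field is isolated if neither a pencil nor a positive rank abelian variety places it in an infinite family of points of the same degree. Bourdon, Gill, Rouse, and Watson proved that at most five rational numbers occur as the $j$-invariant of an isolated point of odd degree on some $X_1(N)$, and that two of the five do occur. We give a simpler proof. It uses no classification of $p$-adic Galois images, and its calculations can be done by hand.
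\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a curve over a number field. Infinite families of degree $d$ points on $C$ come from maps $C\to\mathbb{P}^1$ of degree $d$ and from positive rank abelian subvarieties of the Jacobian. A closed point which lies in no such family is called \textbf{isolated} \cite{BELOV}; see \S2.1. On $X_1(N)$, isolated points record torsion on elliptic curves which the geometry of the curve does not predict. Bourdon, Ejder, Liu, Odumodu, and Viray \cite{BELOV} showed that Serre's Uniformity Conjecture would allow only finitely many rational $j$-invariants for these points. In odd degree there is an explicit and unconditional list.

\begin{thm}[Bourdon, Gill, Rouse, Watson \cite{BGRW}]\label{main}
Let $x$ be an isolated point of odd degree on $X_1(N)$ for some $N\in\Z^+$. If $j(x)\in\Q$, then $j(x)$ appears in the following table.
\begin{center}
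\begin{tabular}{c|c}
non-CM & CM\\ \hline
$-3^2\cdot5^6/2^3$ & $-2^{18}\cdot3^3\cdot5^3$\\
$3^3\cdot13/2^2$ & $-2^{15}\cdot3^3\cdot5^3\cdot11^3$\\
 & $-2^{18}\cdot3^3\cdot5^3\cdot23^3\cdot29^3$
\end{tabular}
\end{center}
Both non-CM values are attained by isolated points of odd degree.
\end{thm}

The only unconditional proof we know of is the one in \cite{BGRW}. It first controls the image of Galois and then reads off the degrees of points. Its inputs include classification results for mod $p$ images, the classifications of $2$-adic and $3$-adic images \cite{RZB}, \cite{RSZB}, the theorems of \cite{Greenberg} and \cite{GRSS} (the latter uses Chabauty's method on a curve of genus $12$), the level bounds of \cite{BELOV}, and a separate theory of CM points. Magma then supplies subgroup enumerations, the rational points on curves of genus $2$ and $4$, and two Riemann--Roch spaces. Later work on points of any degree also begins with the image of Galois. It gives an algorithm for a single $j$-invariant \cite{Algorithm}, a classification conditional on a conjecture of Zywina \cite{Terao}, and results for levels with at most two prime factors \cite{BE}, \cite{Bourdon}.

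We prove Theorem \ref{main} without these inputs. The degree of $x=[E,P]$ depends on just one Galois orbit, and when it is odd, $P$ is an eigenvector of a complex conjugation. In an eigenbasis of the Tate module, the two off-diagonal matrix entries give two characters. If they are independent, the orbit is as large as the rational isogenies permit. Otherwise we find the missing part of the orbit from inertia at $p$ or from the character of a $p^2$-isogeny. The argument makes no distinction between CM and non-CM curves, except for $j=0,1728$.

Two further observations remove the hardest computations. The entanglement of $2$-torsion with $3$-power torsion, which leads to the genus $4$ curve in \cite{BGRW}, is either harmless or forces a rational point on $Y^2=X^3+1$ or $Y^2=X^3-27$; see Proposition \ref{three}. And the point of degree $9$ on $X_1(28)$, found in \cite{GJN}, is isolated because one explicit differential has nonzero trace modulo $3$; see Proposition \ref{28}.

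The substantial results we cite are Mazur's torsion theorem, the Mazur--Kenku isogeny theorem, a result of Sutherland at the prime $7$, Najman's sporadic point on $X_1(21)$, and the finiteness of $J_1(28)(\Q)$. Each of these, or a stronger statement, is also an input to \cite{BGRW}. As there, we do not decide whether the three CM values occur.

Several ideas are borrowed. The plan of passing to rational isogenies, lowering the level, and applying Riemann--Roch comes from \cite{BELOV} and \cite{BGRW}, and so does the use of an intermediate curve of level $25$. Lemma \ref{generic} is a form of Greenberg's Frattini argument \cite{Greenberg}. Lemma \ref{ss} is a special case of the theory of the canonical subgroup, which Smith \cite{Smith} applied to sporadic points. Lemma \ref{isog} combines group theory like that of \cite[Lemma 1]{Sutherland} with an inertia argument going back to Serre \cite{Serre}; compare \cite[\S3]{FL}. The $j$-invariants in Proposition \ref{four} were first computed by Daniels and Gonz\'alez-Jim\'enez \cite{DGJ}.

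\section{Background and Notation}

\subsection{Isolated points}
Let $C/\Q$ be a curve. We say an effective divisor $D$ on $C$ \textbf{moves} if $\dim L(D)\geq2$. A closed point $x$ is \textbf{isolated} if it does not move and there is no positive rank abelian subvariety $A$ of the Jacobian for which every class in $[x]+A$ is effective. By Riemann--Roch, $D$ moves if its degree exceeds the genus. If $D$ moves, so does its pullback under a finite map.

\subsection{Modular curves}
For $x=[E,P]\in X_1(N)$ and $m\mid N$, put $P_m=(N/m)P$ and $x_m=[E,P_m]\in X_1(m)$. If $E$ is defined over $\Q$ and $j(E)\neq0,1728$, then $\Q(x)$ is the fixed field of the stabilizer of $\{\pm P\}$ in $\Gal_\Q$. Let $\mu(N)$ be the degree of the $j$-map, so that $\mu(N)=\frac12N^2\prod_{p\mid N}(1-p^{-2})$ for $N>2$. We say $x$ is \textbf{lifted from level $m$} if it is the pullback of $x_m$, that is, if $\deg x/\deg x_m=\mu(N)/\mu(m)$. In that case $x$ moves whenever $x_m$ does.

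The genus of $X_1(N)$ is less than $\mu(N)/12$, by the genus formula. It is $0$ for $N\leq10$ and $N=12$, at most $2$ for $N\leq16$ and $N=18$, and equal to $7,5,10$ for $N=19,21,28$. The quotients $X_1(25)/\langle6\rangle$ and $X_1(27)/\langle10\rangle$ by diamond operators have genus $0$ and $1$ \cite[Table 1]{JK}. Mazur's torsion theorem \cite{Mazur77} says that $X_1(N)$ has a non-cuspidal rational point only if its genus is $0$. These facts give the following criterion.

\begin{lem}\label{moves}
A non-cuspidal point $x\in X_1(N)$ of odd degree moves if $N\leq16$, if $N=18$, or if $\deg x\geq\mu(N)/12$.
\end{lem}

\subsection{Isogenies of elliptic curves}

\begin{thm}[Mazur \cite{Mazur78}, Kenku \cite{Kenku}, and others; see {\cite[Table 4]{LR}}]\label{MK}
If $E/\Q$ has a rational cyclic $m$-isogeny, then $m\leq19$ or $m\in\{21,25,27,37,43,67,163\}$. For $m=43,67,163$, the $j$-invariant is one of the CM values in Theorem \ref{main}. For the $m$ below, it is one of those listed.
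\begin{center}
\begin{tabular}{c|l}
$m$ & $j(E)$\\ \hline
$11$ & $-11^2,\ -2^{15},\ -11\cdot131^3$\\
$19$ & $-2^{15}\cdot3^3$\\
$21$ & $3^3\cdot5^3/2,\ -3^2\cdot5^6/2^3,\ -3^3\cdot5^3\cdot383^3/2^7,\ -3^2\cdot5^3\cdot101^3/2^{21}$\\
$27$ & $-2^{15}\cdot3\cdot5^3$\\
$37$ & $-7\cdot11^3,\ -7\cdot137^3\cdot2083^3$
\end{tabular}
\end{center}
\end{thm}

\begin{thm}[Sutherland {\cite[\S3]{Sutherland}}]\label{Suth}
Let $E/\Q$ have no rational $7$-isogeny, and suppose each element of $\Gal_\Q$ stabilizes a line in $E[7]$. Then $j(E)=j_S:=3^3\cdot5\cdot7^5/2^7$.
\end{thm}

We also use the classical parametrizations of isogenies of small degree; see \cite[Table 3]{LR}. Write $\Delta$ for the discriminant of $E$, and write $\sim$ for equality in $\Q^\times/\Q^{\times2}$, so that $\Delta\sim j-1728$ when $j\neq1728$. A curve with a rational $3$-isogeny $E\to E'$ is, up to quadratic twist,
\begin{equation}\label{eq3}
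Y^2+a_1XY+a_3Y=X^3,\qquad j=\frac{(t+27)(t+3)^3}{t},\qquad \Delta=a_3^4t,\qquad \Delta'=a_3^4t^3.
\end{equation}
Here $t=a_1^3/a_3-27$, and $\Delta'$ is the discriminant of V\'elu's model of $E'$, whose invariant differential pulls back to that of $E$. A rational isogeny of degree $5$ or $13$ gives, respectively,
\begin{equation}\label{eq513}
\Delta\sim s(s^2+22s+125)\qquad\text{or}\qquad\Delta\sim s(s^2+6s+13)
\end{equation}
for some $s\in\Q^\times$. On $X_0(7)$, the coordinate $s=49\,\eta(7\tau)^4/\eta(\tau)^4$ satisfies $j=(s^2+13s+49)(s^2+5s+1)^3/s$, and the dual isogeny has coordinate $49/s$.

\subsection{Galois representations of elliptic curves}
Let $E/\Q$ be an elliptic curve and $p$ an odd prime. Let $\chi_p$ be the cyclotomic character and $I_q$ an inertia group at a prime $q$. The following facts are standard \cite{Serre}, \cite{ST}.
\begin{itemize}
\item[(I1)] If $E$ is potentially multiplicative at $q$, or potentially ordinary at $q=p$, then $I_q$ acts triangularly on $T_pE$. The diagonal characters are $\chi_p\epsilon$ and $\epsilon^{-1}$, where $\epsilon$ has order $1,2,3,4,$ or $6$.
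\item[(I2)] If $E$ is multiplicative at $q\neq p$, the image of $I_q$ is topologically generated by a conjugate of $\mat{1}{v_q(j)}{0}{1}$.
\item[(I3)] Let $E$ have potentially good reduction at $q$, and let $K$ be the least extension of $\Q_q^{\nr}$ over which the reduction is good. If $q\neq p$, the image of $I_q$ is $\Gal(K/\Q_q^{\nr})$, which has order dividing $24$. If $q$ is odd, then $K=\Q_q^{\nr}(E[4])$. If $q\geq5$, then $K/\Q_q^{\nr}$ is cyclic of degree $12/\gcd(12,v_q(\Delta))\leq6$.
\end{itemize}
Also, $\Q(E[3])$ is an extension of $\Q(\sqrt{-3},\sqrt[3]{\Delta})$ of $2$-power degree \cite[\S5.3]{Serre}.

\begin{lem}\label{ss}
Let $K/\Q_p^{\nr}$ be finite, with $v(p)=1$, and let $\varphi\colon E\to E'$ be a $p$-isogeny of curves over $K$ with good supersingular reduction. Let $r$ be the valuation of the linear coefficient of $\varphi$ on formal groups. Then $0<r<1$. Suppose the denominator of $r$ is less than $p$, and let $Q\in E$ have order $p^n$. Then $[K(Q):\Q_p^{\nr}]$ is divisible by $p^{2n-2}$, and by $p^{2n-1}$ if $p^{n-1}Q\notin\ker\varphi$.
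\end{lem}

\begin{proof}
All $p$-power torsion lies in the formal group; write $v(R)$ for the valuation of the parameter of $R$. By Weierstrass preparation, the series for $\varphi$ is a unit times a monic polynomial of degree $p$ whose roots are the parameters of $\ker\varphi$. The nonzero points of $\ker\varphi$ are multiples of each other, so each has valuation $r/(p-1)$, and $r>0$. Moreover, either $v(\varphi R)=pv(R)$ or $v(\varphi R)\geq pr/(p-1)$. The same holds for the dual $\hat\varphi$, with $1-r$ in place of $r$.

Apply $\varphi,\hat\varphi,\varphi,\dots$ to $Q$. The last nonzero image is reached after $i=2n-2$ steps if $p^{n-1}Q\in\ker\varphi$, and after $i=2n-1$ steps otherwise. Its valuation is $r'/(p-1)$ with $r'\in\{r,1-r\}$. The hypothesis gives $r'<p\min(r,1-r)$, so each step backwards divides the valuation by $p$. Thus $v(Q)=r'/((p-1)p^i)$, and the numerator of $r'$ is prime to $p$.
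\end{proof}

\subsection{Curves of rank zero}
We need some results of Euler and Legendre \cite[Ch. XX, XXI]{Dickson}. A solution of $X^3+Y^3=2^iZ^3$ in nonzero rational numbers has $X=Y$; for $i=0$ this is Fermat's Last Theorem for cubes. The affine rational points of $Y^2=X^3+1$ have $X\in\{-1,0,2\}$. The only one on $Y^2=X^3-27$, a model of $X^3+Y^3=2Z^3$, has $X=3$.

\begin{lem}\label{rank0}
The affine rational points of $Y^2=X(X^2+AX+B)$ have the following $X$-coordinates.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$(A,B)$ & $(-22,125)$ & $(\pm6,13)$ & $(-14,81)$ & $(18,49)$\\ \hline
$X$ & $0$ & $0$ & $0,3,9,27$ & $0,-7$
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
After rescaling, the $2$-isogenous curves are $(11,-1)$, $(\mp3,-1)$, $(7,-8)$, and $(-9,8)$. By descent via $2$-isogeny, the rank is $0$ if $X$ lies in at most two square classes on both curves of a pair. Each class is represented by a squarefree divisor of $B$. It is positive on $(-22,125)$, $(\pm6,13)$, $(-14,81)$, and $(-9,8)$. The class $-1$ does not occur on $(7,-8)$ or $(18,49)$: for coprime $u,v$, the number $-u^4+7u^2v^2+8v^4$ is a nonsquare modulo $3$, and $32v^4-(u^2-9v^2)^2$ is a nonsquare modulo $64$. So all the ranks are $0$. Modulo $3,3,5,3$, the curves in the four columns have $2,4,8,4$ points. This gives the table, since there is no point of order $4$ when $B=13$, a nonsquare.
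\end{proof}

\section{Points of Odd Degree on $X_1(N)$}

In Sections 3--5, $x=[E,P]\in X_1(N)$ has odd degree, $E$ is defined over $\Q$, and $j=j(E)\neq0,1728$. We may replace $E$ by a quadratic twist at any time. Write $N=2^kM$ with $M$ odd. We restrict $M$ in \S3.1 and $k$ in \S3.2, and in \S3.3 we treat the case where $4\mid N$ and $M>1$.

\subsection{Connection with rational isogenies}

\begin{lem}\label{isog}
If a prime $p$ divides $M$, then $E$ has a rational $p$-isogeny, or $p=7$ and $j=j_S$.
\end{lem}

\begin{proof}
Suppose the image $H\subset\PGL_2(\F_p)$ of Galois stabilizes no line. The orbit of $\langle P_p\rangle$ has odd size, so $H$ is not transitive on the $p+1$ lines, and $p\nmid\#H$ by \cite[Prop. 15]{Serre}. The stabilizer of $\langle P_p\rangle$ is therefore cyclic. It has odd index, so $H$ has cyclic Sylow $2$-subgroups. By \cite[Prop. 16]{Serre}, $H$ is cyclic, or dihedral of order twice an odd number. A cyclic $H$ would stabilize the eigenlines of complex conjugation. So $H$ is dihedral, and its reflections are the conjugates of complex conjugation. The determinant is surjective and rotations have square determinant, so $-1$ is a nonsquare. Thus $p\equiv3\pmod4$. Also $p\neq3$, since $\#\PGL_2(\F_3)=24$.

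The image of $I_p$ in $H$ is cyclic and contains an element of nonsquare determinant, so it is generated by a reflection. In particular it stabilizes a line. As $p\nmid\#H$, Lemma \ref{ss} with $n=1$ shows that $E$ is not potentially supersingular at $p$. By (I1), $\chi_p\epsilon^2$ has order $2$ modulo $p$. Then $\chi_p^2\equiv\epsilon^{-4}$ has order at most $3$, so $p=7$. Now the nontrivial rotations have order $3$ and stabilize a line, and Theorem \ref{Suth} applies.
\end{proof}

\begin{prop}\label{levels}
Either $M=1$; or $M$ is a power of a prime $p\in\{3,5,7,11,13,19,43,67,163\}$; or the prime divisors of $M$ are $3$ and $7$, and $E$ has a rational $21$-isogeny. If $19\mid M$, then $9\mid\deg x_{19}$. If $j=j_S$, then $M$ is a power of $7$, $\Delta\sim2$, and $E(\Q)[2]=0$.
\end{prop}

\begin{proof}
The curve $Y^2+XY=X^3-X^2-107X-379$ has $j=j_S$ and $\Delta=2^7\cdot5^2\cdot7^4$. Its Frobenius polynomial at $3$ is $X^2+3$, which is irreducible modulo $5$ and $17$. At $17$ it is $X^2-7X+17$, which is irreducible modulo $2$, $3$, and $13$. With Theorem \ref{MK} and Lemma \ref{isog}, this proves the claims about $j_S$.

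Let $j\neq j_S$, and let $m$ be the product of the primes dividing $M$. Then $E$ has a rational cyclic subgroup of order $m$, and by Theorem \ref{MK} we need only exclude $m=15,17,37$. Divide $E$ by those $p$-parts of this subgroup which do not contain $P_p$. The image $P'$ of $P_m$ generates a rational subgroup of the quotient $E'$, and $\deg[E',P']$ divides $\deg x_m$, so it is odd.

If $m=15$ or $17$, this degree also divides $8$, contrary to Mazur's torsion theorem. If $m=37$, the two possible curves are isogenous up to twist, so $\Delta(E')\sim-7\cdot11^3-1728=-5\cdot47^2$. By (I3), an element of $I_5$ acts on $E'[37]$ with square $-1$, and so the degree is even.

Finally let $m=19$, and let $\psi$ be the character of $\langle P'\rangle$. Only one $j$-invariant occurs, so $E'/\langle P'\rangle$ is a quadratic twist of $E'$, and its unique rational subgroup of order $19$ has character $\chi_{19}/\psi$. Hence $\psi^4=\chi_{19}^2$, which has order $9$ modulo $19$.
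\end{proof}

\subsection{The exponent of 2}

\begin{lem}\label{two}
Let $k\geq1$. Then $\Q(x_{2^k})=\Q(P_2)$ has degree $1$ or $3$, and $\Q(x)=\Q(P_2)\Q(x_M)$. Moreover:
\begin{enumerate}
\item If $P_2$ is not defined over $\Q(E[M])$, then $\deg x=3\deg x_M$. For $k=1$, this says that $x$ is lifted from level $M$.
\item If $P_2$ is rational, then so is $\langle P_{2^k}\rangle$, and $k\leq3$.
\item If $P_2$ is not rational and $k\geq2$, then $k=2$, $\Delta\sim-1$, and $v_3(j)\neq0$. An element of $\Gal_\Q$ which is trivial on $E[2]$ then acts on $E[4]$ as $\pm1$.
\end{enumerate}
\end{lem}

\begin{proof}
The stabilizer of $P_2$ in $\GL_2(\Z/2^k\Z)$ is a $2$-group, and $[\Q(x):\Q(x_{2^k})\Q(x_M)]\leq2$. As $\deg x$ is odd, the first assertions follow, and with Mazur's theorem so does (ii). Part (i) holds because an irreducible cubic either splits or stays irreducible over a Galois extension.

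In (iii), the three conjugates $\pm Q_1,\pm Q_2,\pm Q_3$ of $\pm P_{2^k}$ lie over the three points of order $2$. So $Q_1,Q_2$ is a basis of $E[2^k]$ in which $Q_3$ has odd coordinates. An element which is trivial on $E[2]$ sends each $Q_i$ to $\pm Q_i$, and the three signs must agree. Its determinant is then $1$, so $\zeta_{2^k}\in\Q(E[2])$. This forces $k=2$ and $\Q(\sqrt\Delta)=\Q(i)$. If $v_3(j)=0$, we may assume $E$ has good ordinary reduction at $3$. Frobenius at $3$ moves $i$, so it is a transposition on $E[2]$ and sends some $Q_i$ to $\pm Q_i$. Its determinant is $-1$ modulo $4$, so its trace is divisible by $4$. By Hasse's bound the trace is $0$, a contradiction.
\end{proof}

\subsection{Levels divisible by 4}
We first record an equation for $X_0(28)\to X_0(7)$. Put
\begin{align*}
g&=\frac{\eta(4\tau)\eta(28\tau)}{\eta(\tau)\eta(7\tau)}=q+q^2+2q^3+3q^4+4q^5+6q^6+\cdots,\\
w&=\left(\frac{\eta(2\tau)\eta(14\tau)}{\eta(\tau)\eta(7\tau)}\right)^3=q+3q^2+6q^3+13q^4+24q^5+42q^6+73q^7+\cdots,\\
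S&=s+13+49/s=q^{-1}+9+51q+204q^2+681q^3+1956q^4+5135q^5+\cdots.
\end{align*}
Then $g$ and $w$ are functions of degree $2$ on $X_0(28)$ and $X_0(14)$, with poles at the cusps $0$ and $1/7$. We have $w=g+2g^2$ and $S=(1+4w)^3/w$. Indeed, the differences have at most $4$ and $5$ poles away from $\infty$, and they are $O(q^5)$ and $O(q^6)$. Setting $z=1+4g$ gives
\begin{equation}\label{eq28}
z^2=1+8w,\qquad(z^2+1)^3=S(z^2-1).
\end{equation}

\begin{prop}\label{four}
Suppose $4p\mid N$, where $p\in\{3,5,7,11,13,19\}$. Then $k=2$, and:
\begin{enumerate}
\item If $p=3$, then neither curve in \eqref{eq3} has a second rational $3$-isogeny, and $t$ is not a cube.
\item If $p\geq5$, then $p=7$, $P_2$ is not rational, and $E$ has a rational $7$-isogeny with $s=-4$ or $s=-49/4$. These give $j=3^3\cdot13/2^2$ and $j=-3^3\cdot13\cdot479^3/2^{14}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{two} and Proposition \ref{levels}, $j\neq j_S$, so $E$ has a rational $p$-isogeny. By Lemma \ref{two} and Theorem \ref{MK}, $k=2$, and $P_2$ can be rational only if $p=3$. We will use the fact that if an element of a cubic field has characteristic polynomial $z^3+Az^2+Bz+C$, then its square has characteristic polynomial
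\begin{equation}\label{square}
Z^3+(2B-A^2)Z^2+(B^2-2AC)Z-C^2.
\end{equation}

(i) Write $E$ as $Y^2=f(X)=X^3+(a_1X+a_3)^2/4$, where $a_1\neq0$, and put $\alpha=X(P_2)$. Then $(X(P_4)-\alpha)^2=f'(\alpha)$, so $Z=f'(\alpha)/\alpha^2$ is a square in $\Q(x_4)=\Q(\alpha)$. From $f(\alpha)=0$ we get $Z-1=2a_3/(a_1\alpha+a_3)$. Hence $\Q(Z)=\Q(\alpha)$, and
\[
t+27=\frac{(Z-3)^3}{Z-1},\qquad t=\frac{Z^2(Z-9)}{Z-1}.
\]

Suppose $\alpha\in\Q$. A second $3$-isogeny would produce a cyclic $36$-isogeny in the isogeny class. If $t$ is a cube, the second formula gives $3\mid v_q(Z-1)$ for every odd prime $q$. Then $t+27$ is a power of $2$ times a nonzero cube, so $t=27$ by \S2.5. Thus $(Z+3)(Z^2-12Z+9)=0$, and $Z=-3$ is not a square.

Suppose $\alpha$ is cubic. Comparing $Z^3-9Z^2-tZ+t$ with \eqref{square} gives $2B=A^2-9$ and $-t=C^2=B^2-2AC$. So $4(A+C)^2=A^4-14A^2+81$, and Lemma \ref{rank0} with $X=A^2$ gives $A^2\in\{0,9\}$. Hence $t=-81/4$ or $-36$. None of $t$, $t/(t+27)$, $t+27$ is then a cube, so neither $\Delta$ nor $\Delta'$ is a cube. But a curve with two rational $3$-isogenies has cube discriminant, since its mod $3$ image is a $2$-group.

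(ii) We have $\Delta\sim-1$ and $v_3(j)\neq0$. The second condition excludes $p=11$. The first excludes $p=19$, where $j-1728=-19\cdot216^2$. It also excludes $p=5,13$, by \eqref{eq513} and Lemma \ref{rank0} with $X=-s$. So $p=7$.

The group $\langle P_4\rangle$ and the $7$-isogeny define a cubic point of $X_0(28)$. Its image in $X_0(14)$ is the whole fiber over a rational point of $X_0(7)$. By \eqref{eq28}, the value of $z^2$ there has characteristic polynomial $(Z+1)^3-S(Z-1)$. Comparison with \eqref{square} gives
\[
2B=A^2+3,\qquad S=-1-C^2,\qquad(A^2-1)(A^2+7)=4C(C+2A).
\]
As $B\neq0$, we have $z\neq0$ and $C\neq0$. Since $(s-49/s)^2=(S+1)(S-27)=C^2(C^2+28)$, the number $C^2+28$ is a square. Put $u=2(C+2A)/(A^2+7)$. The last displayed equation yields
\[
(A^2+7)^2(2-u^2)=4(C^2+28),\qquad(u^2-1)A^2-4uA+7u^2+1=0.
\]
So $2-u^2$ is a square. The quadratic in $A$ has discriminant $4(1+10u^2-7u^4)$, which is also a square. For $X=7(u^2-2)$ we have
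\[
X(X^2+18X+49)=49(2-u^2)(1+10u^2-7u^4),
\]
and Lemma \ref{rank0} gives $u=\pm1$. Thus $(A,B,C)=(2u,7/2,3u/2)$ and $S=-13/4$, so $s=-4$ or $-49/4$.
\end{proof}

\section{Galois Orbits of Torsion Points}

Fix a prime power $p^n>1$ exactly dividing $M$. Let $T=T_pE$, and let $G$ be the image of $\Gal_\Q$ in $\GL(T)$. In this section we show that the $G$-orbit of a lift $e_1\in T$ of $P_{p^n}$ is large. We define two characters in \S4.1, and we apply them to $p\geq5$ in \S4.2 and to curves isogenous to one with a cyclic $p^2$-isogeny in \S4.3.

If the orbit contains $e_1+p^iT$, where $1\leq i\leq n$, then $x_{p^n}$ is lifted from level $p^i$. We will find such cosets by \emph{successive approximation}. Let $\Lambda_0\supset\Lambda_1\supset\cdots$ be lattices with intersection $0$. Suppose that for each $i$, some elements of a compact group act on $(e_1+\Lambda_0)/\Lambda_{i+1}$ as translations which generate $\Lambda_i/\Lambda_{i+1}$. Then the orbit of $e_1$ contains $e_1+\Lambda_0$. The next lemma passes from $p^n$ to $N$.

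\begin{lem}\label{lift}
Write $N=N'p^n$, and suppose $x_{p^n}$ is lifted from level $p^i$ with $i\geq1$. Assume either that $p\geq5$ and $N'$ has no prime factor greater than $3$, or that $N'=2^k>1$ and $P_2$ is rational. Then $x$ is lifted from level $N'p^i$.
\end{lem}

\begin{proof}
The integer $\deg x_{N'p^i}/\deg x_{p^i}$ is prime to $p$. In the first case it divides $2\cdot\#\GL_2(\Z/N'\Z)$, and in the second it is $1$. Since $p^{2(n-i)}$ divides $\deg x/\deg x_{p^i}$, it divides $\deg x/\deg x_{N'p^i}$.
\end{proof}

\subsection{The off-diagonal characters}
Assume $E$ has a rational $p$-isogeny. The field $\Q(x)$ has a real place, so some complex conjugation $\kappa$ sends $P$ to $\pm P$. Choose a basis $e_1,e_2$ of $T$ such that $e_1$ lifts $P_{p^n}$ and $\kappa=\pm\mat100{-1}$. Write elements of $G$ as $\mat abcd$. Let $p^\beta$ and $p^\gamma$ be the largest powers of $p$ dividing every $b$ and every $c$, and put $\ell=\beta+\gamma$.

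A rational subgroup of order $p$ is an eigenline of $\kappa$, so $\ell\geq1$. The stable lattices $\Z_pp^{\beta-i}e_1+\Z_pe_2$ give a chain of rational $p$-isogenies
\[
E_0\to E_1\to\cdots\to E_\ell,\qquad E=E_\beta.
\]
The composite is cyclic, and Galois acts on its kernel by the character $a$ modulo $p^\ell$. By Theorem \ref{MK}, $\ell$ is finite, and $\ell=1$ unless $p^\ell\in\{9,25,27\}$.

Let $\Pi\subset G$ be the subgroup on which $a\equiv d\equiv1\pmod p$. It is the normal Sylow pro-$p$ subgroup. The functions $\bar b=b/p^\beta$ and $\bar c=c/p^\gamma$, taken modulo $p$, are homomorphisms $\Pi\to\F_p$. Both are nonzero, because for every $g\in G$ we have
\begin{equation}\label{comm}
g\kappa g^{-1}\kappa^{-1}=\frac{1}{\det g}\begin{pmatrix}ad+bc&2ab\\2cd&ad+bc\end{pmatrix}\in\Pi.
\end{equation}
We record two facts for later use.
\begin{itemize}
\item[(A)] If $\langle P_p\rangle$ is not rational, then $\gamma=0$ and $\Pi$ moves $P_p$, so $p\mid\deg x_p$.
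\item[(B)] If $\ell=1$ and $g\in\Pi$ has $\bar b\bar c\neq0$, then $g$ has no eigenvalue in $\Q_p$, since $(a-d)^2+4bc$ has valuation $1$.
\end{itemize}

\begin{lem}\label{generic}
If $\bar b$ and $\bar c$ are linearly independent, the orbit of $e_1$ under the closed commutator subgroup of $G$ contains $e_1+p^\ell T$.
\end{lem}

\begin{proof}
Let $\Gamma\subset\SL_2(\Z_p)$ be the pro-$p$ group defined by $p^\beta\mid b$, $p^\gamma\mid c$, and $a\equiv d\equiv1\pmod{p^\ell}$. It is topologically generated by $\mat1{p^\beta}01$ and $\mat10{p^\gamma}1$: row operations make $c=p^\gamma$, then $a=1$, then $c=0$. So $(\bar b,\bar c)\colon\Gamma\to\F_p^2$ is its Frattini quotient. For $g\in\Pi$, the commutator \eqref{comm} lies in $\Gamma$ and maps to $(2\bar b(g),2\bar c(g))$. Hence these commutators generate $\Gamma$, and $\Gamma e_1\supset e_1+p^\ell T$.
\end{proof}

\begin{lem}\label{kummer}
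Let $p=3$. Neither $\Delta(E_0)$ nor $\Delta(E_\ell)$ is a cube, and $\bar b,\bar c$ are dependent if and only if one of $\Delta(E_0)\Delta(E_\ell)^{\pm1}$ is a cube. For $\ell=1$, they are dependent if and only if $t$ is a cube.
\end{lem}

\begin{proof}
Twist $E$ so that $a\equiv1\pmod3$ on $G$. Then $\Pi$ is the image of $\Gal_{\Q(\sqrt{-3})}$, and $\bar b,\bar c$ describe its action on $E_0[3]$ and $E_\ell[3]$. So they cut out the cube roots of the two discriminants, and Kummer theory gives the first claim. For $\ell=1$, \eqref{eq3} turns the condition into the statement that $t$ or $t(t+27)$ is a cube. Write $t=27u/v$ with $u,v$ coprime integers. If $t(t+27)$ were a cube, then $u$, $v$, and $u+v$ would be nonzero cubes, contrary to \S2.5.
\end{proof}

\subsection{Primes $p\geq5$}

\begin{prop}\label{large}
Let $p\in\{5,7,11,13,19\}$. If $E$ has a rational $p$-isogeny, assume $\ell=1$. Then $x_{p^n}$ is lifted from level $p$.
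\end{prop}

\begin{proof}
Suppose first that $E$ has a rational $p$-isogeny $\varphi$. By Lemma \ref{generic}, we may assume $\bar b,\bar c$ are dependent. Conjugation by $G$ multiplies them by $a/d$ and $d/a$, so $(a/d)^2\equiv1\pmod p$ on $G$. Now $a/d$ agrees with the determinant modulo squares. Hence $p\equiv3\pmod4$, and $a/d$ is the quadratic character of $F=\Q(\sqrt{-p})$. Then $\bar b/a$ is a nonzero homomorphism $\Gal_F\to\F_p$. It ramifies somewhere, since $F$ has class number $1$. Taking a $(p-1)$st power, we find $g\in\Pi$ in the image of some $I_q$ with $\bar b\neq0$, and so with $\bar b\bar c\neq0$. By (B), (I1), and (I3), $q=p$ and $E$ is potentially supersingular at $p$.

Apply Lemma \ref{ss} to each conjugate of $P_{p^n}$, over the field $K$ of (I3), whose degree is less than $p$. We find that $p^{2n-2}$ divides $\deg x_{p^n}$, and that $p^{2n-1}$ does if $P_p\notin\ker\varphi$. On the other hand $p^2\nmid\deg x_p$, and $p\nmid\deg x_p$ if $P_p\in\ker\varphi$. So $p^{2n-2}$ divides $\deg x_{p^n}/\deg x_p$, as required.

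If there is no rational $p$-isogeny, then $p=7$ and $j=j_S$. We may assume $E$ is multiplicative at $2$. By (I2), $G$ contains $1+7U$, where $U^2=0$ and $U\not\equiv0\pmod7$. The line $\ker(U\bmod7)$ has at least two Galois conjugates, and $\langle P_7\rangle$ has at least three. So $U$ has $G$-conjugates $U_1,U_2$ whose kernels modulo $7$ differ from each other and from $\langle P_7\rangle$. Then $U_1e_1,U_2e_1$ span $T/7T$. Since $1+7^iU_1$ and $1+7^iU_2$ lie in $G$ for all $i\geq1$, successive approximation gives $Ge_1\supset e_1+7T$.
\end{proof}

\subsection{Cyclic isogenies of degree 9, 25, or 27}

\begin{prop}\label{long}
If $\ell\geq2$, then $x_{p^n}$ moves. If $p^\ell=9$, then $x_{3^n}$ is lifted from level $\gcd(3^n,9)$.
\end{prop}

\begin{proof}
Suppose $a\not\equiv1\pmod{p^2}$ somewhere on $\Pi$. Put $\Lambda=p\Z_pe_1+p^\gamma\Z_pe_2$. As $\ell\geq2$, the group $\Pi$ acts trivially on $\Lambda/p\Lambda$, so $g\mapsto ge_1-e_1$ is a homomorphism $\Pi\to\Lambda/p\Lambda$. Its image is stable under $\kappa$ and projects onto both eigenlines, so it is surjective. Moreover, $g^{p^i}$ acts on $(e_1+\Lambda)/p^{i+1}\Lambda$ as translation by $p^i(ge_1-e_1)$. By successive approximation, $\Pi e_1=e_1+\Lambda$.

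Hence $x_{p^n}$ is lifted from level $3$, $5$, or $9$, unless $p^\gamma\in\{25,27\}$ and $n\geq\gamma$. In that case it is lifted from level $p^\gamma$, and $P_{p^\gamma}$ is conjugate to $uP_{p^\gamma}$ for every $u\equiv1\pmod p$. So $x_{p^n}$ is the pullback of a point of the genus $0$ curve $X_1(25)/\langle6\rangle$, or of a point of degree at least $3$ on the genus $1$ curve $X_1(27)/\langle10\rangle$. In every case it moves.

Now suppose $a\equiv1\pmod{p^2}$ on $\Pi$. Then the character $a$ modulo $p^2$ has order dividing $p-1$, which is $2$ or $4$. It is $\pm1$ on the stabilizer of $\{\pm P\}$, which has odd index, so it is $\pm1$ on $G$. Thus a twist of $E_0$ has a rational point of order $p^2$, and $p=3$ by Mazur's theorem. A rational point of order $9$ forces multiplicative reduction at $2$, so $\ell=2$ by Theorem \ref{MK}. Kubert's parametrization \cite{Kubert} and V\'elu's formulas give
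\[
\Delta(E_0)=(u^2-u)^9(u^2-u+1)^3F(u),\qquad\Delta(E_2)=(u^2-u)(u^2-u+1)^3F(u)^9
\]
for some $u\in\Q$, where $F(u)=u^3-6u^2+3u+1$. Write $u=u_1/u_2$ in lowest terms. Modulo cubes, the discriminants are the coprime integers $u_2^3F(u)$ and $u_1u_2(u_1-u_2)$. Neither is a cube, so $\bar b,\bar c$ are independent by Lemma \ref{kummer}. Lemma \ref{generic} shows that $x_{3^n}$ is lifted from level $\gcd(3^n,9)$.
\end{proof}

\section{Isolated Points in Odd Degree}

In \S5.1--5.3 we go through the levels with $M>1$ in Proposition \ref{levels}, leaving aside $p=43,67,163$. We find that $x$ moves, unless it is lifted from Najman's points on $X_1(21)$ or from level $28$. The curve $X_1(28)$ is treated in \S5.4.

\subsection{Points on $X_1(2^k3^n)$}

\begin{prop}\label{three}
If $M=3^n>1$, then $x$ moves.
\end{prop}

\begin{proof}
Twist $E$ so that $a\equiv1\pmod3$ on $G$. Then $L=\Q(E[3^\infty])$ is a pro-$3$ extension of $\Q(\sqrt{-3})$. So if $P_2$ is cubic and defined over $L$, then $\Delta\sim1$ or $\Delta\sim-3$. Note that $\mu(2\cdot3^n)=3\mu(3^n)=12\cdot9^{n-1}$.

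\emph{Case 1: $\ell\geq2$.} Here $k\leq1$ by Proposition \ref{four}, and by Proposition \ref{long} we may assume $k=1$. If $P_2$ is rational, then $\ell=2$ by Theorem \ref{MK}. Proposition \ref{long} and Lemma \ref{lift} show that $x$ is lifted from level $\gcd(N,18)$, so it moves.

If $P_2$ is cubic, then by Lemma \ref{two}(i) it suffices to show that $P_2$ is not defined over $L$. Suppose it is, and write $E_0$ in the form \eqref{eq3}. The curve $E_1$ has two rational $3$-isogenies, so $\Delta(E_1)$ is a cube. Thus $a_3$ is a cube, and we may take $a_3=1$. As $E[2]\cong E_0[2]$, we have $a_1^3-27\sim1$ or $-3$. By \S2.5, with $X=a_1$ or $X=-a_1/3$, this forces $a_1\in\{0,-6\}$. Then $E_0$ has good reduction at $2$, so $L$ is unramified at $2$. But the roots of the $2$-division polynomial $4X^3+(a_1X+1)^2$ have $2$-adic valuation $-2/3$, a contradiction.

\emph{Case 2: $\ell=1$ and $t$ is not a cube.} By Lemmas \ref{generic} and \ref{kummer}, $x_{3^n}$ is lifted from level $3$. If $k\leq1$, then $\deg x\geq9^{n-1}\geq\mu(N)/12$. If $k=2$, then either $P_2$ is rational, or $\Delta\sim-1$ and $P_2$ is not defined over $L$. In both cases Lemma \ref{two} gives $\deg x/\deg x_{3^n}=\deg x_{12}/\deg x_3$, so $x$ is lifted from level $12$. Thus $x$ moves by Lemma \ref{moves}.

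In the remaining cases $\ell=1$ and $t$ is a cube. So $k\leq1$ by Proposition \ref{four}, and $\bar b,\bar c$ are dependent.

\emph{Case 3: $E$ is potentially supersingular at $3$.} We use Lemma \ref{ss} with $K=\Q_3^{\nr}(E[4])$. A N\'eron differential over $K$ is a unit times $\Delta^{1/12}$ times the differential of the given model. So \eqref{eq3} gives $r=v_3(\Delta'/\Delta)/12=v_3(t)/6$. Since $0<r<1$ and $t$ is a cube, $r=1/2$. Now $K$ is Galois of $2$-power degree over $\Q_3^{\nr}(R)$ for each point $R$ of order $2$. It follows that every point of $X_1(2\cdot3^n)$ above $j$ has degree divisible by $9^{n-1}$. Every point of $X_1(3^n)$ above $j$ then has degree at least $9^{n-1}/3$. Thus $\deg x\geq\mu(N)/12$, and $x$ moves.

\emph{Case 4: $E$ is not potentially supersingular at $3$.} Let $\mathcal R$ be the ring of matrices over $\Z_3$ with $3^\beta\mid b$ and $3^\gamma\mid c$, and let $J$ be its radical. Then $J^2=3\mathcal R$, and the diagonal entries identify $\mathcal R/J$ with $\F_3\times\F_3$. Choose $g=1+\varpi\in\Pi$ with $\bar b\bar c\neq0$. Then $J=\varpi\mathcal R$, and conjugation by $\varpi$ swaps the factors of $\mathcal R/J$.

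By (I1), some $h_2\in\Pi$ has eigenvalues $1$ and $4$. By (B) and dependence, $\bar b(h_2)=\bar c(h_2)=0$. So $h_2=1+\varpi^2\epsilon_2$, where exactly one component of $\epsilon_2$ in $\mathcal R/J$ is zero. Define $h_{i+1}=gh_ig^{-1}h_i^{-1}$. Then
\[
h_i=1+\varpi^i\epsilon_i,\qquad\epsilon_{i+1}\equiv\epsilon_i-\varpi^{-1}\epsilon_i\varpi\pmod J.
\]
By induction $\epsilon_i\equiv\pm(1,-1)$ is a unit for $i\geq3$. Hence $h_i$ translates $e_1+J^3e_1$, modulo $J^{i+1}e_1$, by a generator of the group $J^ie_1/J^{i+1}e_1$ of order $3$. By successive approximation, the orbit of $e_1$ under the closed group generated by $h_3,h_4,\dots$ contains $e_1+J^3e_1\supset e_1+9T$. These $h_i$ are images of commutators in a Sylow pro-$3$ subgroup of $\Gal_\Q$, and such commutators act trivially on $E[2]$. So $x$ is lifted from level $\gcd(N,18)$, and it moves.
\end{proof}

\subsection{Points on $X_1(2^kp^n)$ for $p>3$}

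\begin{prop}\label{others}
Let $M=p^n>1$ with $p\in\{5,7,11,13,19\}$. Then $x$ moves, or $28\mid N$ and $x$ is lifted from level $28$.
\end{prop}

\begin{proof}
If $k\geq2$, then $2^kp=28$ by Proposition \ref{four}, and $x$ is lifted from level $28$ by Proposition \ref{large} and Lemma \ref{lift}. Let $k\leq1$. If $p=7$, or if $p=5$ and $\ell=1$, the same two results show that $x$ is lifted from level $2^kp\leq14$, so it moves.

In the other cases $x_{p^n}$ moves. For $p^\ell=25$ this is Proposition \ref{long}. For $p\geq11$ it is lifted from level $p$, and $x_p$ moves by Lemma \ref{moves} or because $\deg x_{19}\geq9>7$. So assume $k=1$. By Theorem \ref{MK}, $P_2$ is cubic, and by Lemma \ref{two}(i) it suffices to show that $\Gal(\Q(E[2])/\Q)$ is not a quotient of $G$. This is clear for $p=5$, since $G/\Pi$ is a $2$-group. For $p\geq11$, $\Delta$ is not a square: use \eqref{eq513} and Lemma \ref{rank0} if $p=13$, and $j-1728<0$ otherwise. The group in question is then $S_3$, while $G/\Pi$ is abelian.
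\end{proof}

\subsection{Elliptic curves with a rational 21-isogeny}
Najman \cite{Najman} showed that a curve $E^*/\Q$ with $j=-3^2\cdot5^6/2^3$ has a point of order $21$ over $\Q(\zeta_9)^+$, and that the resulting cubic point of $X_1(21)$ is sporadic. That is, $X_1(21)$ has only finitely many points of degree at most $3$. The point is therefore isolated \cite[Thm. 4.2]{BELOV}.

\begin{prop}\label{21}
If $21\mid M$ and $x$ does not move, then $j=-3^2\cdot5^6/2^3$.
\end{prop}

\begin{proof}
By Theorem \ref{MK}, $\ell=1$ at both $3$ and $7$, and $E(\Q)[2]=0$. The four $j$-invariants have $t=-18$, $-81/2$, $-1152$, $-81/128$. So $t$ is not a cube and $\Delta\sim-2$, whence $k\leq1$. Twist $E$ to be multiplicative at $2$. By (I2), $\Q(E[M])$ is tamely ramified at $2$, so it does not contain $\sqrt\Delta$. By Lemma \ref{two}(i), $x$ is lifted from level $M$. By Proposition \ref{large} and Lemma \ref{lift}, it is lifted from a level $3^n\cdot7$. The closed commutator subgroup of $\Gal_\Q$ acts through a $7$-group on $E[7]$ and through a pro-$3$ group on $T_3E$. So the orbit in Lemma \ref{generic} is attained by elements which fix $E[7]$, and $x$ is lifted from level $21$.

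As $x_{21}$ does not move, its degree is at most $5$. It divides $\#\GL_2(\Z/21\Z)$ and is not $1$, so it is $3$. By (A), $\langle P_7\rangle$ is rational.

The $21$-torsion of $E^*$ over the real Galois field $\Q(\zeta_9)^+$ is cyclic, so it is a rational subgroup. Its characters modulo $3$ and $7$ are $(1,\psi)$, where $\psi$ is cubic of conductor $9$. Up to twist, $E$ is $E^*$ or its quotient by a subgroup of order $3$, $7$, or $21$. Its isogeny characters $(\psi_3,\psi_7)$ are accordingly
\[
(1,\psi),\qquad(\chi_3,\psi),\qquad(1,\chi_7/\psi),\qquad(\chi_3,\chi_7/\psi).
\]
In each case $\Q(x_7)$ is a cyclic cubic field, so it equals $\Q(x_{21})$. Then $\langle P_3\rangle$ is rational, since otherwise $\Q(x_3)$ would be the non-Galois cubic field $\Q(\sqrt[3]\Delta)$. Now $\deg x_{21}=3$ requires $\psi_3^3=\psi_7^3$ as characters with values in $\{\pm1\}$. Only the first pair satisfies this.
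\end{proof}

\subsection{Isolated points on $X_1(28)$}
Let $\sigma$ be the diamond operator $\langle9\rangle$, of order $3$, and let $\pi\colon X_1(28)\to W$ be the quotient by $\sigma$. Then $W$ is a double cover of $X_0(28)$. With $z$ as in \S3.3, put $h=(3-z)/(1+z)$. The first equation below is one of Ramanujan's modular equations of degree $7$ \cite[Ch. 19, Entry 19]{Berndt}.

\begin{lem}\label{model}
There is a function $\nu$ with $\Q(W)=\Q(h,\nu)$, negated by the involution of $W$ over $X_0(28)$, such that
\[
h^3+5h=\nu^2-7\nu^{-2},\qquad\frac{49}{s}-s=\frac{z(2-z^2)(z+1)^2}{8(z-1)}\,(\nu^2+7\nu^{-2}).
\]
\end{lem}

\begin{proof}
Let $\theta(\tau)=\sum_{i\in\Z}q^{i^2}$. The function $\theta(7\tau)/\theta(\tau)$ transforms under $\Gamma_0(28)$ by the quadratic character of $\Q(\sqrt7)$. Its $q$-expansion is rational, so it is defined over $\Q$ on the model of $X_1(28)$ which classifies embeddings of $\mu_{28}$. Our model is the twist of that one by the cyclotomic character, acting through the diamond operators; see \cite[\S9.3]{DI}. Hence $\nu=\sqrt7\,\theta(7\tau)/\theta(\tau)$ lies in $\Q(W)$.

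On $X_0(28)$, the divisor of $\nu^2$ is $3(1/14)-3(1/2)$. At these two cusps $w=0$ and $g\neq0$, so $z=-1$, and they are the two poles of $h$. The difference of the two sides of the first equation thus has at most six poles. It is zero, since both sides equal
\[
6-32q+80q^2-224q^3+528q^4-1184q^5+2464q^6+O(q^7).
\]
The degrees of $\nu$ and $h$ on $W$ are $3$ and $4$, so they generate $\Q(W)$. With $F=(z^2+7)(z^4+3z^2+4)$ we have
\[
\Big(\frac{49}{s}-s\Big)^2=(S+1)(S-27)=\frac{z^2(z^2-2)^2F}{(z^2-1)^2},\qquad(\nu^2+7\nu^{-2})^2=(h^3+5h)^2+28=\frac{64F}{(z+1)^6}.
\]
This proves the second equation up to sign, and both of its sides begin with $q^{-1}$.
\end{proof}

\begin{prop}\label{28}
There is an isolated point of odd degree on $X_1(28)$ with $j=3^3\cdot13/2^2$. Every point of odd degree on $X_1(28)$ with $j=-3^3\cdot13\cdot479^3/2^{14}$ moves.
\end{prop}

\begin{proof}
Substituting $h=1+2/\nu$ in the equation of $W$ gives $(\nu+1)^2(\nu^3-2\nu^2-3\nu-8)=0$. Let $D$ be the cubic point defined by the second factor. On $D$, the function $z=(\nu-1)/(\nu+1)$ is a root of $z^3-2z^2+\frac72z-\frac32$. By \eqref{eq28} and \eqref{square}, $S=-13/4$, so $s=-4$ or $-49/4$. There is a real root $\nu>1$, for which $0<z<1$ and so $49/s-s<0$ by Lemma \ref{model}. Hence $s=-4$ and $j(D)=3^3\cdot13/2^2$.

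We claim that $\pi^*D$ does not move. This divisor has degree $9$, so it contains a closed point $x^*$ of odd degree, and then $x^*$ does not move either. Since $J_1(28)(\Q)$ is finite \cite[Lemma 1]{DvH}, $x^*$ will be isolated. By semicontinuity it suffices to prove the claim modulo $3$, where all our modular curves have good reduction.

The map $(y_0:y_1:y_2:y_3)=(\nu^{-1}:1:\nu:h)$ identifies $W$ with the canonical curve of genus $4$ given by
\[
y_0y_2=y_1^2,\qquad y_3^3+5y_1^2y_3=y_1(y_2^2-7y_0^2).
\]
These equations are smooth over $\Z_3$, so they define the smooth model of $W$. Its differentials have the basis $\nu^{-1}\omega_0,\omega_0,\nu\omega_0,h\omega_0$, where $\omega_0=d\nu/(\nu(3h^2+5))$. The functions $\nu^{-1},1,\nu$ form a basis of $\F_3[\nu]/(\nu^3-2\nu^2-3\nu-8)$. So modulo $3$ the differentials vanishing on $D$ are the multiples of
\[
\omega=(h-1-2\nu^{-1})\,\omega_0,
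\]
and $L(D)=\F_3$ by Riemann--Roch.

Next we find the trace of $\omega$ under the degree $4$ map $\lambda\colon W\to X_0(14)$. The differentials $\omega_0$ and $h\omega_0$ span those on $X_0(28)$. A differential from $X_0(14)$ vanishes at the ramification points of $X_0(28)\to X_0(14)$, where $z=\infty$ and $h=-1$. So $\omega_1=(h+1)\omega_0$ comes from $X_0(14)$. We have
\[
\omega=\tfrac12\omega_1-\tfrac12z\omega_1-2\nu^{-1}\omega_0.
\]
The last term has trace zero to $X_0(28)$. The middle term has trace zero to $X_0(14)$, since $z^2=1+8w$ is a function on $X_0(14)$ and $z$ is not. Thus $\lambda^*\lambda_*\omega=2\omega_1$, and $\lambda_*\omega$ is nonzero modulo $3$.

Now work over $\F_3$. On the genus $1$ curve $X_1(14)$, the operator $\sigma$ is a nontrivial translation with quotient $X_0(14)$. So this is an \'etale Artin--Schreier cover, and $\pi$ is its pullback by $\lambda$. Locally on $X_0(14)$, choose regular functions $\alpha_i$ on the cover with $\sigma\alpha_i=\alpha_i+1$. Their differences define a class $\xi\in H^1(X_0(14),\OO)$. It is nonzero, because no constant satisfies $\sigma\alpha=\alpha+1$. Since $X_0(14)$ has genus $1$, Serre duality gives
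\begin{equation}\label{pair}
\langle\lambda^*\xi,\omega\rangle=\langle\xi,\lambda_*\omega\rangle\neq0.
\end{equation}
Suppose $\dim L(\pi^*D)\geq2$. As $\sigma$ acts unipotently on this space, it contains a nonconstant $f$ with $\sigma f=f+c$ for some $c\in\F_3$. Here $c\neq0$, since $L(D)=\F_3$. The functions $\alpha_i-f/c$ are then $\sigma$-invariant, so they are local sections of $\OO_W(D)$. Hence $\lambda^*\xi$ vanishes in $H^1(W,\OO_W(D))$, and it pairs to zero with every differential vanishing on $D$. This contradicts \eqref{pair} and proves the claim.

Finally, let $x=[E,P]\in X_1(28)$ have odd degree and $j=-3^3\cdot13\cdot479^3/2^{14}$. Write $x^*=[E',P']$. Since $49/(-4)=-49/4$, we may twist so that $E=E'/\langle P'_7\rangle$. Suppose $\langle P_7\rangle$ is rational, so that it is the kernel of the dual isogeny. After replacing $P$ and $P'$ by conjugates, a Sylow pro-$2$ subgroup of $\Gal_\Q$ fixes both up to sign. Choose an element $\rho$ of this subgroup which fixes $i$ and negates $\sqrt{-7}$. Then $\rho$ fixes $\sqrt\Delta$, so it is trivial on $E[2]$. By Lemma \ref{two}(iii) it acts by a single sign on $E[4]\cong E'[4]$, and hence by that same sign on $P_7$ and $P'_7$. The product of the two isogeny characters is $\chi_7$, so $\rho$ fixes $\zeta_7$, a contradiction. Thus $7\mid\deg x$ by (A). As $P_2$ is cubic, $\deg x\geq21>10$, and $x$ moves.
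\end{proof}

\section{The Remaining CM Cases}

We finish with the two $j$-invariants excluded in Section 3 and then assemble the proof.

\begin{prop}\label{cm}
If $x=[E,P]\in X_1(N)$ has odd degree and $j(x)\in\{0,1728\}$, then $x$ moves.
\end{prop}

\begin{proof}
We may assume $N>6$. Let $\OO$ be $\Z[\zeta_3]$ or $\Z[i]$ accordingly, let $K$ be its fraction field, and let $\fa\subset\OO$ be the annihilator of $P$. Some complex conjugation sends $P$ into $\OO^\times P$, so $\bar\fa=\fa$. The field $K(x)$ is the ray class field of modulus $\fa$ \cite[Thm. II.5.6]{Silverman}, and $[K(x):K]=\deg x$. So $\#(\OO/\fa)^\times=\#\OO^\times\cdot\deg x$. An unramified prime $p\mid N$ has $p\OO\mid\fa$, and it contributes a factor $(p-1)^2$ or $p^2-1$ to this order.

If $j=1728$, the order is not divisible by $8$. So $\fa$ divides $(1+i)^3$, contrary to $N>6$. If $j=0$, the order is not divisible by $4$. So $\fa$ is $(\sqrt{-3})^m$ or $2(\sqrt{-3})^m$, and $N=3^n$ or $2\cdot3^n$ with $n\geq2$. The annihilator of $P_9$ is $(\sqrt{-3})^{m-2(n-2)}$. Hence $\deg x/\deg x_9$ is $9^{n-2}$ or $3\cdot9^{n-2}$, respectively, and $x$ is lifted from level $9$.
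\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x$ be isolated of odd degree with $j(x)\in\Q$. Then $j(x)\neq0,1728$ by Proposition \ref{cm}, and $M>1$ by Lemmas \ref{moves} and \ref{two}. If $43$, $67$, or $163$ divides $M$, then $j(x)$ is one of the three CM values, by Lemma \ref{isog} and Theorem \ref{MK}. Otherwise Propositions \ref{levels}, \ref{three}, \ref{others}, and \ref{21} show that $j(x)=-3^2\cdot5^6/2^3$ or that $x$ is lifted from level $28$. In the second case $j(x)=3^3\cdot13/2^2$ by Propositions \ref{four} and \ref{28}. The two non-CM values are attained by Najman's point and by Proposition \ref{28}.
\end{proof}

\end{document}
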